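\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Gravitational Field as a Limit of\\ Matrix Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
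\maketitle

\begin{abstract}
Every smooth metric on a noncompact parallelizable four-manifold, and so
every orientable globally hyperbolic space-time, is shown to be a
commutative limit of matrix geometries. Each of these has a real
differential calculus, a bilinear metric and a torsion-free, exactly
metric-compatible linear connection whose curvature is bilinear. The
metric, the connection, the Riemann tensor with all its covariant
derivatives, and the Ricci tensor converge in operator norm when evaluated
on differentials of functions. If a Weyl algebra is adjoined, every vacuum
space-time of this kind is a limit of exact solutions of the
noncommutative Einstein equations. The frames have extra directions of
both signs. If the extra directions are all spacelike and the frame has a
regular limit, the limit metric must be locally homogeneous.
\end{abstract}

\section{Introduction and motivation}

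The idea that the coordinates of space-time fail to commute goes back to
Snyder~\cite{Sny}. Fiore and Madore~\cite{FM} conjectured that gravity is
what remains of this noncommutativity in the classical limit, and left
open the sense in which this should be true. They asked of a
noncommutative geometry that it have a trivial centre, a real calculus
with a frame dual to inner derivations, a bilinear metric, and a
torsion-free compatible connection. They named the bilinearity of the
curvature, which expresses locality, as the main technical problem. In
their example, the quantum Euclidean space, the calculus is not real, the
metric is preserved only up to a factor and the curvature vanishes.

Later work suggested that these requirements exclude almost every
gravitational field. Hawkins~\cite{Haw04,Haw07} found obstructions to
deforming the de~Rham algebra together with a metric. For a nondegenerate
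Poisson structure they leave, even locally, only finitely many free
constants. Beggs and Majid~\cite{BM14a,BM14b} showed that bilinearity can
nearly determine the metric, and found an obstruction to metric
compatibility for the Schwarzschild solution. Restrictions of the same
kind appear in the frame formalism itself~\cite{BGMZ,BuM}. A recent
survey~\cite{Maj26a} still lists as open the question of how classical
gravity, which has no such rigidity, can emerge, and mentions weakening
the axioms as a way out.

We shall show that the algebraic axioms can all be kept. We use a freedom
already allowed in~\cite{FM}: the frame may have more elements than the
limit manifold has dimensions. We let their number grow as the limit is
taken, and obtain three results.
\begin{enumerate}
\item Every metric on a noncompact parallelizable four-manifold is a limit
of matrix geometries which meet all the requirements above, bilinear
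curvature included (Theorem~\ref{main}). No symmetry or analyticity is
assumed. In an orthonormal frame such a geometry is specified by
commutation relations and signs alone, so this gives one precise sense in
which the conjecture holds.
\item Every solution of the vacuum Einstein equations on such a manifold
is a limit of exact noncommutative solutions (Theorem~\ref{einstein}).
\item If the extra directions are spacelike and the frame has a regular
limit, only locally homogeneous metrics occur, however large the frame
(Theorem~\ref{rigid}).
\end{enumerate}

It is known how to obtain a given metric from commutators~\cite{Ste}. The
difficulty lies in the curvature. If it is bilinear its components are
constants, so the noncommutative space looks homogeneous. Space-time is a
kind of quotient of it, and the two curvatures differ by the square of
O'Neill's tensor. We cannot make this tensor vanish, but we shall make it
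null, along with everything obtained from it by differentiation.

In Section~2 we recall the formalism and say which quantities are to
converge. In Section~3 we describe the algebras. In Section~4 we introduce
a family of metrics whose curvature has a limit, and in Section~5 we
correct that limit order by order. Four dimensions play a special role
there. Sections~6, 7 and~8 contain the three theorems. In the last section
we state the limitations of the construction and compare it with others.

\section{Linear connections on algebras with a frame}

Let $\A$ be a simple $*$-algebra with centre $\C$. Let $\fg$ be a
finite-dimensional real Lie algebra of anti-hermitian elements of $\A$
which contains no nonzero scalar. We choose a basis $\lambda_a$, with dual
basis $\theta^a$, and write $e_P=\ad P$, $e_a=\ad\lambda_a$. The calculus
$\Omega^*(\A)=\A\otimes\bigwedge\fg^*$ of~\cite{DKM} is defined by
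\begin{equation}
[\lambda_a,\lambda_b]=F^c{}_{ab}\lambda_c,\qquad df=(e_af)\,\theta^a,
\qquad d\theta^c=-\tfrac12F^c{}_{ab}\,\theta^a\theta^b .
\end{equation}
The $\theta^a$ are hermitian and commute with $\A$, and $(df)^*=d(f^*)$.
Since $\A$ is simple and the $e_a$ are independent, the $df$ generate
$\Omega^1(\A)$.

By a \emph{metric} on a Lie algebra we mean a nondegenerate real symmetric
form $\ip{\,,\,}$. It need not be invariant or positive. We put
$G_{ab}=\ip{\lambda_a,\lambda_b}$ and raise indices with the inverse
$G^{ab}$. The Koszul formula
\begin{equation}\label{koszul}
2\ip{\nabla_PQ,Z}=c(P,Q,Z)-c(Q,Z,P)+c(Z,P,Q),\qquad
c(P,Q,Z)=\ip{[P,Q],Z},
\end{equation}
defines the unique product with $\nabla_P$ skew and
$\nabla_PQ-\nabla_QP=[P,Q]$. A tensor is a multilinear map
$S:\fg^p\to\A$, and its covariant derivative is
\begin{equation}\label{cov}
(DS)(P_0,\dots,P_p)=e_{P_0}S(P_1,\dots,P_p)
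-\sum_iS(P_1,\dots,\nabla_{P_0}P_i,\dots,P_p).
\end{equation}
On 1-forms this is a real, torsion-free linear connection, compatible with
the bilinear metric $\theta^a\otimes\theta^b\mapsto G^{ab}$. It obeys both
Leibniz rules, with the flip
$\sigma(\theta^a\otimes\theta^b)=\theta^b\otimes\theta^a$, which satisfies
the braid equation~\cite{MMM,DMMM}. The components
\begin{equation}\label{riem}
R(P,Q,Z,Z')=\ip{([\nabla_P,\nabla_Q]-\nabla_{[P,Q]})Z,Z'}
\end{equation}
of the curvature are numbers, so the curvature is bilinear. Thus all the
algebraic requirements of~\cite{FM} hold exactly. We call this structure a
\emph{frame geometry}, and a \emph{matrix geometry} if $\A=M_N(\C)$ and
$\fg=su(N)$. The formulas make sense for any metric Lie algebra acting by
derivations, faithfully or not.

Let $S_P=\frac12(\ad P+(\ad P)^\dagger)$, where $\dagger$ is the adjoint
in $\fg$, and define $H\in\fg$ by $\ip{H,P}=\tr\ad P$. The Ricci tensor
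is~\cite[7.38]{Bes}
\begin{equation}\label{ricci}
\Ric(P,Q)=-\tr(S_PS_Q)
+\tfrac14\,c(\lambda_a,\lambda_b,P)\,c(\lambda^a,\lambda^b,Q)-\ip{S_HP,Q}.
\end{equation}
This identity is rational in the metric, so it holds in every signature.

To compare with a manifold we need expressions which do not refer to the
frame. A \emph{tree contraction of order $m$} is a complete metric
contraction $I(f_1,\dots,f_m)$ of a product
\[
D^{j_1}f_1\otimes\dots\otimes D^{j_m}f_m\otimes
D^{i_1}R\otimes\dots\otimes D^{i_s}R\qquad(j_l\ge1,\ \ s,i_l\ge0)
\]
whose graph is a tree. The vertices are the factors and the edges are the
contracted pairs of indices. Examples are
\[
\ip{df_1,df_2},\qquad D^jf_0(df_1,\dots,df_j),\qquad
D^jR(df_1,\dots,df_{j+4}),
\]
which give all components of the metric, the connection and the $D^jR$.
Every end vertex is a function, so there are finitely many tree
contractions of each order. We write $I^g$ for the same expression formed
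with the Levi-Civita connection of a manifold $(M,g)$.

A \emph{trivalent tree} $t(P_1,\dots,P_j)$ is a complete contraction of
copies of $c$ and of vectors $P_1,\dots,P_j$, called its leaves, whose
graph is a tree. We include $\ip{P_1,P_2}$. By
(\ref{koszul})--(\ref{riem}) a tree contraction has a universal expansion
\begin{equation}\label{expand}
I(f_1,\dots,f_m)=\sum\,\mbox{const}\cdot(\mbox{trivalent trees})\cdot
\prod_{l}\,e_{a}\cdots e_{a'}f_l ,
\end{equation}
in which the indices of the derivations are contracted with the leaves.
The total graph of each term is again a tree. Hence the leaves of one
trivalent tree are attached to different functions, and there are at most
$m$ of them. There are exactly $m$ if and only if every function is
differentiated once. The sum of these last terms is
$I^{\fg}(df_1,\dots,df_m)$, where $I^{\fg}(z_1,\dots,z_m)$ denotes the
contraction with $df_l$ replaced by the constant form $\ip{z_l,\cdot}$.

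We shall use two elementary facts.
\begin{itemize}
\item[(S)] If $\fg$ is the orthogonal sum of a subalgebra and an ideal, a
trivalent tree with leaves in the subalgebra can be computed in the
subalgebra. Indeed $c$ vanishes when exactly one argument is in the ideal,
and any nonempty set of edges of a tree has an end.
\item[(C)] Let $\fg=\fl\oplus\fp$ with $\fl$ a subalgebra. The bracket
pulled back by $\phi_\epsilon(l+p)=l+\epsilon p$ tends as $\epsilon\to0$
to that of $\fl\ltimes(\fg/\fl)$, with $\fg/\fl$ abelian. This is the
contraction of In\"on\"u and Wigner~\cite{IW}.
\end{itemize}

\section{The quantized space-time}

Let $M$ be a symplectic manifold and $X_u=\{u,\cdot\}$. A
\emph{quantization} of $M$ is a sequence of linear $*$-preserving maps
$T_k:C_c^\infty(M)\to M_{N_k}(\C)$ with two properties.
\begin{itemize}
\item[(Q1)] There are bidifferential operators $B_j$, with $B_0(f,h)=fh$
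and $B_1(f,h)-B_1(h,f)=i\{f,h\}$, and for every $L$ there is a $p$, such
that $\|T_kf\|\le C\|f\|_{C^0}$ and
\[
\Big\|T_kf\,T_kh-\sum_{j<L}k^{-j}T_kB_j(f,h)\Big\|
\le Ck^{-L}\|f\|_{C^p}\|h\|_{C^p}.
\]
The constants $C$ may depend on $L$ and on a compact set containing the
supports.
\item[(Q2)] For every $x\in M$ there are unit vectors $\psi_{k,x}$ with
$(\psi_{k,x},T_kf\,\psi_{k,x})\to f(x)$ for all $f$.
\end{itemize}
By (Q2), $\|T_kf\|\to0$ implies $f=0$, and $N_k\to\infty$.

The Berezin--Toeplitz operators of a closed prequantizable symplectic
manifold have these properties~\cite{MaMa}. So do the operators $P_kfP_k$
on $L^2(\C^d)$, apart from having infinite rank, where
\[
P_k(z,w)=(k/\pi)^d\exp k\big(z\cdot\bar w-\tfrac12|z|^2-\tfrac12|w|^2\big)
\]
is the Bargmann projector. Here the expansion to order $L$ holds with
remainder $o(k^{-L})$ for all symbols with $2L$ bounded uniformly
continuous derivatives~\cite[Theorem~1]{Hag}. The uniform boundedness
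principle turns this into (Q1).

\begin{prop}\label{quant}
Every connected noncompact parallelizable manifold of dimension $2d$ has a
symplectic structure with a quantization.
\end{prop}

\begin{proof}
By a theorem of Hirsch~\cite{Hir} there is an immersion
$\varphi:M\to\C^d$. Pull back the symplectic form and the measure. Choose
a real, symmetric, properly supported cut-off $\chi(x,y)$, equal to 1 near
the diagonal, on whose support $\varphi(x)=\varphi(y)$ implies $x=y$. Let
$\tilde P_k$ have kernel $\chi(x,y)P_k(\varphi x,\varphi y)$. On compact
sets disjoint from the diagonal this kernel is exponentially small in $k$.

By a partition of unity it suffices to check (Q1) for
$\tilde P_kf\tilde P_k$ in two cases. If the supports of $f$ and $h$ are
disjoint, the product is exponentially small. If they lie in one small
chart, the operators differ by exponentially small terms from those on
$\C^d$. For (Q2) take the normalized functions $\tilde P_k(\cdot,x)$.

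Finally let $K_k$ be an exhaustion of $M$ by compact sets. The operator
$\tilde P_k1_{K_k}$ is compact, so there is a projector $\Pi_k$ of finite
rank with $\|(1-\Pi_k)\tilde P_k1_{K_k}\|\le e^{-k}$. Put
$T_kf=\Pi_k\tilde P_kf\tilde P_k\Pi_k$, and project the vectors
$\psi_{k,x}$ likewise.
\end{proof}

An orientable globally hyperbolic four-dimensional space-time is the
product of $\R$ with an orientable three-manifold. It is therefore
parallelizable, and the proposition applies. We shall work with the
quantization
\begin{equation}\label{hat}
\hat f=\diag(T_kf,0,0)\in M_{3N_k}(\C).
\end{equation}
In Proposition~\ref{quant} this amounts, up to exponentially small terms,
to taking a larger projector $\Pi_k$.

\section{The doubled frame}

A general sequence of metrics on $su(N_k)$ has divergent curvature,
because the curvature involves both $G^{ab}$ and $G_{ab}$. We avoid this
by pairing $su(N_k)$ with its dual, in the manner of the Riemann
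extensions of Patterson and Walker~\cite{PW}.

A \emph{datum} consists of real functions $u_1,\dots,u_n\in C_c^\infty(M)$,
a real symmetric matrix $\gamma^{ij}$, a compact semisimple Lie algebra
$\fk$ (possibly zero) with a metric $b$, and elements
$y^1,\dots,y^n\in\fk$. Let $\fh$ be any Lie algebra with chosen elements
$h_1,\dots,h_n$. We form
\[
\fg(\fh)=(\fh\ltimes\fh^*)\oplus\fk ,
\]
write its elements as $P=(X,\alpha,Y)$, put $\alpha_i=\alpha(h_i)$, and
define
\begin{equation}\label{double}
\ip{P,P}=2\alpha(X)-\gamma^{ij}\alpha_i\alpha_j
+b(Y-\alpha_iy^i,\,Y-\alpha_jy^j).
\end{equation}
The algebra also has the invariant form
$\kappa(P,P)=2\alpha(X)+\kappa_\fk(Y,Y)$, with $\kappa_\fk$ the Killing
form. We have $\ip{P,Q}=\kappa(JP,Q)$, where $JP=(X',\alpha,Y')$ is given
by
\[
\kappa_\fk(Y',\cdot)=b(Y-\alpha_iy^i,\cdot),\qquad
X'=X-\gamma^{ij}\alpha_ih_j-\kappa_\fk(Y',y^j)h_j .
\]
These equations can be solved for $Y$ and then $X$. So $J$ is invertible,
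and both $J-1$ and $J^{-1}-1$ are finite sums of maps
\begin{equation}\label{finite}
P\mapsto\kappa(v,P)\,v',\qquad v,v'\in\{h_1,\dots,h_n\}\cup\fk,
\end{equation}
with coefficients which depend only on the datum. The adjoint
$(\ad P)^\dagger=-J^{-1}(\ad P)J$ exists even if $\fh$ has infinite
dimension. Hence so do $\nabla$ and all trivalent trees, evaluated from
the leaves inward. For $\beta\in\fh^*$ the covector $P\mapsto\beta(X)$ is
represented by
\begin{equation}\label{sharp}
\beta^\sharp=J^{-1}(0,\beta,0)=(\gamma^{ij}\beta_ih_j,\ \beta,\ \beta_iy^i).
\end{equation}

\begin{lemma}\label{universal}
For a trivalent tree $t$ one has
$t(\beta_1^\sharp,\dots,\beta_j^\sharp)
=(\beta_1\otimes\dots\otimes\beta_j)(\tau_t)$, where
$\tau_t\in\fh^{\otimes j}$ is a finite linear combination of tensor
products of iterated brackets of the $h_i$. The coefficients depend only
on $t$ and the datum, and the length of the brackets is bounded in terms
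of $t$. If $\fh$ has finite dimension, the same holds for
$\Ric(\beta_1^\sharp,\beta_2^\sharp)$.
\end{lemma}

\begin{proof}
Express the tree through $\kappa$ and $J^{\pm1}$, and expand $J^{\pm1}$
into the identity and the maps (\ref{finite}). Each of the latter cuts an
edge. We get a sum of products of trees formed with $\kappa$, whose leaves
are among the $\beta_l$, the $h_i$ and fixed elements of $\fk$. Such a
tree vanishes except in two cases. If all leaves lie in $\fk$ it is a
constant. If one leaf is a $\beta_l$ and the others are $h_i$'s, then by
invariance of $\kappa$ it is the value of $\beta_l$ on an iterated bracket.

In (\ref{ricci}) we have $H=0$, since $\kappa$ is invariant. Also
$S_P=\frac12J^{-1}[J-1,\ad P]$, so the loop in the trace is always cut and
the preceding argument applies. By (\ref{sharp}) the remaining term is
$\frac14\gamma^{ii'}\gamma^{jj'}\beta_1([h_i,h_j])\beta_2([h_{i'},h_{j'}])$.
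\end{proof}

We use two choices of $\fh$. The first is $\fh=su(N_k)$, with $h_i$ the
traceless part of $-\sqrt{-1}\,k\,T_ku_i$. Then $\fg_k=\fg(\fh)$ acts on
$M_{N_k}(\C)$ through its projection to $\fh$. We denote the resulting
contractions by $I^{k}$.

The second is the Lie algebra of the vector fields $X_u$ with $u$ real and
compactly supported, and $h_i=X_{u_i}$. Let $\E$ be the module of maps
$\xi=(X,\alpha,Y):M\to\fg(\fh)$ such that $X$ is smooth with values in a
finite-dimensional subspace, $\alpha(Z)$ is smooth for each $Z\in\fh$, and
$Y$ is smooth. Such a $\xi$ acts on functions by
$(\xi f)(x)=(X(x)f)(x)$, and on $\E$ componentwise. Define
\[
df(x)=\big(Z\mapsto Zf(x)\big)^\sharp,\qquad
D_\xi\eta=\xi(\eta)+\nabla_\xi\eta ,
\]
where $\nabla$ acts pointwise. The usual rules of Riemannian geometry hold
in $\E$. One has $\ip{\xi,df}=\xi f$, and $D$ preserves the metric. The
commutator $[\xi,\eta]_\E=D_\xi\eta-D_\eta\xi$ is the bracket of the
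action Lie algebroid, so it satisfies the Jacobi identity and acts on
functions as the commutator. The curvature of $D$ is (\ref{riem}), and
(\ref{cov}) becomes
\begin{equation}\label{covE}
(DS)(\zeta,\xi_1,\dots,\xi_p)=\zeta\,S(\xi_1,\dots,\xi_p)
-\sum_iS(\xi_1,\dots,D_\zeta\xi_i,\dots,\xi_p).
\end{equation}
The tensors $D^jf$ and $D^jR$ are built from brackets, their adjoints and
multilinear forms on $\fh$. When all arguments but one are filled they are
therefore represented by elements of $\E$. So the tree contractions $I^\E$
are defined, and are given by (\ref{expand}). We define
$\Ric^\E(df_1,df_2)$ by substituting $h_i=X_{u_i}$ in the expression of
Lemma~\ref{universal}, taken symmetric. It is a symmetric tensor field.

\begin{lemma}\label{limit}
Let $I$ be a tree contraction or $\Ric(df_1,df_2)$. There is a $p$,
independent of the datum, such that
\[
\|I^{k}(T_kf_1,\dots,T_kf_m)-T_kI^\E(f_1,\dots,f_m)\|
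\le Ck^{-1}\prod_l\|f_l\|_{C^p}.
\]
Here $C$ depends on $I$, the datum and a compact set containing the
supports.
\end{lemma}

\begin{proof}
The derivation $e_P$ depends only on the $\fh$-component of $P$, so a
trivalent tree enters (\ref{expand}) only through $\tau_t$. By
Lemma~\ref{universal}, $I^k$ is a finite sum of products of terms
$\ad h_{i_1}\cdots\ad h_{i_q}(T_kf_l)$. The coefficients are independent
of $k$, and $q$ is bounded in terms of $I$. The function $I^\E$ is the
same sum with $X_{u_i}$ in place of $\ad h_i$. Since $\|h_i\|=O(k)$,
repeated use of (Q1) with $L=q+1$ gives the estimate.
\end{proof}

\section{Metrics and linear connections on the limit manifold}

Let $g$ be a smooth metric of any signature on $M$. We look for a datum
with $I^\E=I^g$ on a given compact set. The main observation is that the
first discrepancy is itself described by a metric Lie algebra, which can
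then be added to $\fk$. All functions in this section are real.

\begin{lemma}\label{defect}
Let $m\ge3$, and suppose that $I^\E=I^g$ on an open set $U$ for all tree
contractions of order less than $m$. Then for $I$ of order $m$ the
difference $\Delta I=I^g-I^\E$ is a tensor field on $U$, evaluated on
$df_1,\dots,df_m$. Given $x\in U$ and $f_1,\dots,f_m$, there are a
finite-dimensional metric Lie algebra $\fn$ and $z_1,\dots,z_m\in\fn$,
orthogonal to $[\fn,\fn]$, such that for every $I$ of order $m$
\begin{equation}\label{defecteq}
\Delta I(f_1,\dots,f_m)(x)=I^{\fn}(z_1,\dots,z_m).
\end{equation}
\end{lemma}

\begin{proof}
Replace one argument of $I$ by a product $ff'$. In both calculi the
Leibniz rule gives $fI(\dots f'\dots)+f'I(\dots f\dots)$, plus terms in
which the vertex is split in two. Each of these is a product of two tree
contractions. Their orders are at least 2 and add up to $m+1$, so both are
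less than $m$. These terms cancel in $\Delta I$, which is thus a
derivation in each argument.

Call a \emph{branch} a formal tree contraction with one free index, whose
functions are taken from $f_1,\dots,f_m$, with repetitions allowed. Its
degree is the number of its function vertices, which is at least 1. Let
$\mathcal V$ be the graded vector space with the branches as basis. It has
finite dimension in each degree. The Leibniz rule expands the covariant
derivative of a branch into trees with two free indices. Attaching a
second branch to one index or the other defines two graded products
$D_\xi\eta$ and $E(\eta,\zeta)$ on $\mathcal V$. In both calculi
$\ip{D_\xi\eta,\zeta}=\ip{\xi,E(\eta,\zeta)}$.

Define a symmetric form on $\mathcal V$ by
$(\xi,\eta)=\Delta\ip{\xi,\eta}(x)$ if the degrees add up to $m$, and by
zero otherwise. Let $\fn$ be the quotient by its radical. It lives in
degrees $1,\dots,m-1$, so it has finite dimension.

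Let $\xi$ be a branch and $\Psi$ a tree contraction, of total degree $m$.
Then
\begin{equation}\label{key}
\Delta(\xi\Psi)=0 .
\end{equation}
Indeed $\Psi$ has order less than $m$, so it is the same function on $U$
in both calculi. If we regard it as a single argument, then
$\ip{\xi,d\Psi}$ has order $\deg\xi+1<m$.

Apply (\ref{key}) to $\Psi=\ip{\eta,\zeta}$. We obtain
\[
(D_\xi\eta,\zeta)=-(\eta,D_\xi\zeta)=(\xi,E(\eta,\zeta)).
\]
Hence the radical is an ideal for the product $D$, which descends to $\fn$
with every $D_\xi$ skew. The commutator of this product satisfies the
Jacobi identity in both calculi, and so in $\fn$. Thus $\fn$ is a metric
Lie algebra and $D$ is its product $\nabla$. Let $z_l$ be the class of
$df_l$. By (\ref{key}),
$([\xi,\eta],z_l)=\Delta(\xi(\eta f_l)-\eta(\xi f_l))(x)=0$.

Now let $S$ be one of the tensors $D^jf_l$ or $D^jR$, and $S^\fn$ the
corresponding constant tensor on $\fn$. We claim that in total degree $m$
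\[
\Delta\,S(\xi_1,\dots,\xi_p)(x)=S^\fn(\xi_1,\dots,\xi_p).
\]
For $df_l$ and for $R$ this follows from the definitions of the form and
the product. It passes from $S$ to $DS$ by (\ref{covE}), whose first term
drops out by (\ref{key}). In other total degrees $S^\fn$ vanishes, because
of the grading. Since the form on $\fn$ is nondegenerate, the class of the
branch $S(\xi_1,\dots,\cdot\,,\dots,\xi_p)$ is the vector dual to
$S^\fn(\xi_1,\dots,\cdot\,,\dots,\xi_p)$. By induction on the number of
vertices, the class of any branch is its value in $\fn$. Cutting $I$ along
an edge into two branches gives (\ref{defecteq}).
\end{proof}

The algebra $\fn$ is nilpotent. To obtain anti-hermitian matrices we must
replace it by a compact one.

\begin{lemma}\label{compact}
Let $z_1,\dots,z_m$ be elements of a finite-dimensional metric Lie algebra
$\fn$. There are a compact semisimple Lie algebra $\fk'$ with a metric
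$b'$, and $y_1,\dots,y_m\in\fk'$, with the following property. A trivalent
tree with at most $m$ leaves, evaluated on elements $y_l$, vanishes unless
each $y_l$ occurs exactly once. In that case it has the same value as on
the $z_l$.
\end{lemma}

\begin{proof}
To each $(\fk',b',y_1,\dots,y_m)$ associate the finite array of values of
all trees with at most $m$ leaves, under all labellings of the leaves.
Orthogonal direct sums add the arrays, and multiplying $b'$ by $s\ne0$
multiplies the array by $s$. So the arrays which occur form a vector
space. It is stable under the rescalings $y_l\mapsto s_ly_l$, and
therefore contains the part of multidegree $(1,\dots,1)$ of each of its
elements. By duality it remains to show the following: a multilinear
identity $\sum a_t\,t(y_1,\dots,y_m)=0$ which holds for all metrics on all
$su(r)$ holds in $\fn$.

The identity is rational in the metric. It therefore holds on $sl(r,\C)$
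with any nondegenerate symmetric form, and so on $sl(r,\R)$. By Ado's
theorem $\fn\subset sl(r,\R)$ for some $r$. Extend the metric of $\fn$ by
an orthogonal complement $\fp$. By (C) and continuity the identity holds
in $\fn\ltimes\fp$, and by (S) it holds in $\fn$.
\end{proof}

\begin{lemma}\label{add}
Let $m\ge3$, let $z_1,\dots,z_m\in\fn$ be orthogonal to $[\fn,\fn]$, and
let $w_1,\dots,w_m\in C^\infty_c(M)$. Any datum can be enlarged so that
the $I^\E$ of order less than $m$ are unchanged, while those of order $m$
increase by
\begin{equation}\label{change}
\sum_{\pi\in S_m}I^\fn(z_{\pi(1)},\dots,z_{\pi(m)})
\prod_lX_{w_{\pi(l)}}f_l .
\end{equation}
\end{lemma}

\begin{proof}
Take $\fk',b',y_l$ from Lemma~\ref{compact}. Append the $w_l$ to the
$u_i$ and the $y_l$ to the $y^i$, extend $\gamma$ by zero, and replace
$\fk$ by the orthogonal sum $\fk\oplus\fk'$. If $\fg$ is the old algebra,
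the new one is $\fg\oplus\fk'$ with the quadratic form
\[
\ip{P,P}+b'(Y-AP,Y-AP),\qquad A(X,\alpha,Y_0)=\sum_l\alpha(X_{w_l})\,y_l .
\]
Use $P$ and $V=Y-AP$ as coordinates. The metric is then an orthogonal sum,
each $\beta^\sharp$ has $V=0$, and $c$ acquires the extra term
\begin{equation}\label{vertex}
b'\big([V_1+AP_1,V_2+AP_2]-A[P_1,P_2],\ V_3\big).
\end{equation}

Consider a tree $t(\beta_1^\sharp,\dots,\beta_j^\sharp)$ with $j\le m$,
and split each inner edge into its $\fg$ and $\fk'$ parts. The term with
no $\fk'$-edge is the old value. In any other term choose a connected
cluster of $\fk'$-edges. By (\ref{vertex}) it evaluates to a trivalent
tree of $\fk'$ with leaves in the image of $A$, so it vanishes unless it
has at least $m$ leaves. Beyond each of these lies at least one leaf of
$t$, and at least two if there is a further bracket. Hence the term
vanishes unless $j=m$ and the cluster is the whole of $t$.

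This last term occurs exactly when no leaf of $t$ is a third argument of
$c$, and it equals $t(A\beta_1^\sharp,\dots,A\beta_m^\sharp)$. If some
leaf is a third argument, that expression is zero anyway, because the
$z_l$ are orthogonal to $[\fn,\fn]$. By (\ref{expand}) the contractions of
lower order are unchanged, and those of order $m$ increase by
$I^{\fk'}(A\,df_1,\dots,A\,df_m)$. Since $A\,df=\sum_l(X_{w_l}f)y_l$, this
is (\ref{change}).
\end{proof}

The correction (\ref{change}) contains only Hamiltonian vector fields,
with constant coefficients. This restricts the totally antisymmetric part
$\Alt\Phi$ of the tensors $\Phi$ which can be reached.

\begin{lemma}\label{tensors}
Let $\Phi$ be a contravariant tensor field of order $m\ge2$, defined near
a compact set $K$. Suppose that $\Alt\Phi=0$, or that $M$ is connected and
noncompact of dimension $m$. Then near $K$ it is a finite sum of tensors
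$X_{w_1}\otimes\dots\otimes X_{w_m}$ with $w_l\in C_c^\infty(M)$.
\end{lemma}

\begin{proof}
Multiply by a cut-off and lower the indices with the symplectic form. We
must write a covariant tensor as a sum of terms
$dw_1\otimes\dots\otimes dw_m$. Suppose $\Alt\Phi=0$. The kernel of $\Alt$
is spanned by tensors symmetric in two adjacent places. By a partition of
unity and polarization we may assume that
\[
\Phi=a\;dx_1\otimes\dots\otimes dx\otimes dx\otimes\dots\otimes dx_m,
\]
where $a$ is supported in a chart, and $x$ and the $x_l$ are linear in the
coordinates. Now
\[
a\,dx\otimes dx=d(ax)\otimes dx-da\otimes d(x^2/2),
\]
and the coordinate functions can be cut off away from the support of $a$.

In the second case $H^m(M)=0$, so $\Alt\Phi$ is exact. Near $K$ its
primitive is a finite sum of forms $w_1\,dw_2\wedge\dots\wedge dw_m$.
Subtracting the corresponding multiples of $dw_1\otimes\dots\otimes dw_m$
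brings us back to the first case.
\end{proof}

\begin{prop}\label{datum}
Let $M$ be connected and noncompact of dimension four, $K\subset M$
compact and $m\ge2$. There is a datum such that, near $K$, $I^\E=I^g$ for
all tree contractions of order at most $m$, and $\Ric^\E=\Ric^g$. On an
arbitrary symplectic manifold this can be achieved for the contractions of
orders $2$ and $3$, for $R(df_1,\dots,df_4)$ and for $\Ric$.
\end{prop}

\begin{proof}
By Lemma~\ref{tensors} and symmetrization,
$g^{-1}=\gamma^{ij}X_{u_i}\otimes X_{u_j}$ near $K$ for suitable $u_i$ and
$\gamma$. Take $\fk=0$. By (\ref{sharp}) this settles $\ip{df_1,df_2}$,
the only contraction of order 2. Order 3 then follows from
Lemma~\ref{defect}, because $I^\fn$ is a combination of the numbers
$\ip{[z_i,z_j],z_l}=0$.

Suppose that all orders less than $m$ are settled, with $m\ge4$. Regard
each $\Delta I(f_1,\dots,f_m)(x)$ as a function of $I$, which runs over a
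finite set. Choose among these functions a basis of their span. By
Lemma~\ref{defect} we get, for all $I$ of order $m$,
\begin{equation}\label{basis}
\Delta I=\sum_\nu I^{\fn_\nu}(z^\nu_1,\dots,z^\nu_m)\,\Phi_\nu .
\end{equation}
The $\Phi_\nu$ are fixed linear combinations of the tensors $\Delta I$, so
they are smooth. In dimension four Lemma~\ref{tensors} applies to them:
its second case if $m=4$, and its first if $m>4$. We may thus assume that
$\Phi_\nu=X_{w^\nu_1}\otimes\dots\otimes X_{w^\nu_m}$ near $K$.

Apply Lemma~\ref{add} once for each $\nu$. Equation (\ref{basis}) holds
also for the contraction obtained from $I$ by permuting its arguments.
Hence for each fixed $\pi$ the terms of (\ref{change}) add up to
$\Delta I$. If we first divide each $w_1^\nu$ by $m!$, the total change is
$\Delta I$, and order $m$ is settled.

On an arbitrary symplectic manifold we carry out the step $m=4$ with
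$\Phi_\nu-\Alt\Phi_\nu$ in place of $\Phi_\nu$. The change is then
$\Delta I-\Alt\Delta I$. For $I=R(df_1,\dots,df_4)$ this equals $\Delta I$,
by the first Bianchi identity in both calculi.

It remains to correct the Ricci tensor. By Lemma~\ref{tensors} and
polarization, $\Ric^g-\Ric^\E$ is near $K$ a finite sum of terms
$\pm X_w\otimes X_w$. Give $su(2)$, in its standard basis $E_1,E_2,E_3$,
the metric $b_s=\diag(1,s,1)$. Then $\tr S_{E_3}^2=(s-1)^2/2s$. Enlarge
the datum as in Lemma~\ref{add} by the single function $w$ and by
\[
\fk'=su(2)\oplus su(2),\qquad b'=b_s\oplus(-b_s),\qquad y=(E_3,E_3).
\]
Every trivalent tree vanishes on $y$, since the two summands cancel. By
the cluster argument above no tree contraction changes.

In the coordinates $(P,V)$ the operator $\ad P$, for $P\in\fg$, has
diagonal blocks $\ad P$ and $\ad AP$. Its one off-diagonal block,
$-A\ad P$, has its range in the null line $\R y$ and contributes nothing
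to $\tr(S_PS_Q)$. The second term of (\ref{ricci}) is unchanged. So for
every $k$ the Ricci tensor changes by $-\tr(S_{AP}S_{AQ})$, and by
Lemma~\ref{limit} the tensor $\Ric^\E$ changes by
$-s^{-1}(s-1)^2X_w\otimes X_w$. Either sign can be obtained by the choice
of $s$, and any size by rescaling $w$.
\end{proof}

\section{The commutative limit}

The algebra $\fg_k$ does not act faithfully. We now recover it as a
degeneration of a true matrix geometry, in the notation (\ref{hat}).

\begin{theorem}\label{main}
Let $M$ be a connected noncompact symplectic four-manifold with a
quantization, and let $g$ be any smooth pseudo-Riemannian metric on $M$.
There are matrix geometries on $M_{3N_k}(\C)$ such that
\begin{equation}\label{conv}
\lim_{k\to\infty}\big\|I(\hat f_1,\dots,\hat f_m)
-\big(I^g(f_1,\dots,f_m)\big)^{\wedge}\big\|=0
\end{equation}
for all $f_l\in C_c^\infty(M)$, for every tree contraction $I$ and for
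$I=\Ric(df_1,df_2)$.

On a quantized symplectic manifold of any dimension, compact or not, the
same holds for $\ip{df_1,df_2}$, $D^2f_1(df_2,df_3)$, $R(df_1,\dots,df_4)$
and $\Ric(df_1,df_2)$.
\end{theorem}

\begin{proof}
Fix $K$ and $m$ and take the datum of Proposition~\ref{datum}. Write
$N=N_k$ and $\fh=su(N)$. For large $k$ we can embed $\fk$ in $su(N)$.
Consider the subalgebra
\[
\fl=\{\diag(X,X,Y):X\in\fh,\ Y\in\fk\}\subset su(3N).
\]
Its complement $\fp$ for the Killing form contains the matrices
$\diag(X,-X,0)$. They form an $\fl$-module isomorphic to $\fh^*$, on which
$\fk$ acts trivially. So $\fp=\fh^*\oplus\fq$ as a module, and the
contraction (C) of $su(3N)$ is $\fg_k\ltimes\fq$.

Give $\fq$ an $\fl$-invariant metric, orthogonal to the metric
(\ref{double}) on $\fg_k$. By (S) the ideal $\fq$ does not affect the tree
contractions. By (\ref{ricci}) it does not affect the Ricci tensor on
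$\fg_k$, because $S_P$ vanishes on $\fq$.

Transport this metric to $su(3N)$ by $\phi_\epsilon$. This defines a
matrix geometry for each $\epsilon>0$. As $\epsilon\to0$ with $k$ fixed,
its structure constants tend to those of $\fg_k\ltimes\fq$. The derivation
$\ad\phi_\epsilon(l+p)$ tends to $\ad l$, which acts on the upper left
block through $\fh$. Each $I$ is polynomial in these quantities, so on
that block it tends to $I^k$. Choose $\epsilon$ so small that the
differences, as multilinear maps, have norm at most $1/k$ for the finitely
many $I$ concerned. By Lemma~\ref{limit} the norm in (\ref{conv}) is then
at most
\begin{equation}\label{rate}
C(K,m)\,k^{-1}\prod_l\|f_l\|_{C^{p(I)}}
\end{equation}
for these $I$ and for all $f_l$ supported in $K$.

Finally choose compact sets $K_j$ whose interiors increase to $M$. At
level $k$ use the datum for $K=K_j$, $m=j$, where $j=j(k)$ tends to
infinity so slowly that $\fk$ embeds in $su(N_k)$ and
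$C(K_j,j)\le\sqrt k$. Since $p(I)$ does not depend on the datum,
(\ref{rate}) implies (\ref{conv}). The second statement follows in the
same way from the second part of Proposition~\ref{datum}.
\end{proof}

With Proposition~\ref{quant} this covers every metric on every connected
noncompact parallelizable four-manifold. No compatibility is required
between the metric and the Poisson structure.

\section{The Einstein equations}

For a frame geometry the vacuum equations $\Ric_{ab}=\Lambda G_{ab}$ are
algebraic conditions on the commutation relations. If $g$ is Einstein,
Theorem~\ref{main} satisfies them only in the limit, and only on the forms
$d\hat f$. We shall now satisfy them exactly, on all forms, by adding
generators which do not change the limit.

Let $\rho$ be a representation of $su(N)$ by skew operators on a Euclidean
space $V$. For any metric on $su(N)$ the operator
$L_V=G^{ab}\rho_a\rho_b$ is symmetric. The next lemma rests on the fact
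that the Ricci tensor is encoded in the gradients of eigenfunctions, an
idea found in~\cite{BBG}.

\begin{lemma}\label{span}
For a dense set of metrics on $su(N)$, in every signature, both $G_{ab}$
and $\Ric_{ab}$ are finite real linear combinations of the tensors
$(\rho_av,\rho_bv)$. Here $v$ runs over the unit eigenvectors with nonzero
eigenvalue of all the $L_V$.
\end{lemma}

\begin{proof}
Consider the polynomials $\phi_{V,j}=\tr L_V^j$, $j\ge2$, in the variables
$G^{ab}$. In an orthonormal eigenbasis with eigenvalues $\mu_v$,
\[
\partial\phi_{V,j}/\partial G^{ab}=-j\sum_v\mu_v^{j-1}(\rho_av,\rho_bv).
\]
It suffices to show that $G_{ab}$ and $\Ric_{ab}$ lie in the span of these
gradients. They are themselves the gradients of $\log|\det G^{ab}|$ and,
by (\ref{ricci}), of the scalar curvature.

First let the metric be positive, and let $\dot G$ be a variation which
leaves every $\phi_{V,j}$ stationary. By Vandermonde's determinant,
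$\dot L_V$ has trace zero on each eigenspace of $L_V$ with nonzero
eigenvalue. It vanishes on the kernel, which consists of invariant
vectors. By the Peter--Weyl theorem the heat trace of the left-invariant
metric on $SU(N)$ is stationary at all times. Its small-time expansion may
be differentiated with respect to the metric~\cite[Section~2.7]{BGV}. The
first two coefficients show that the volume and the scalar curvature are
stationary. This proves the claim for positive metrics.

Let $r$ be the largest rank of the family of gradients. Take any $r$ of
them, together with $G_{ab}$ or $\Ric_{ab}$. The minors of size $r+1$ are
rational functions which vanish on positive metrics, and so vanish
identically. The claim therefore holds wherever the rank equals $r$, which
is on a nonempty Zariski-open set.
\end{proof}

\begin{lemma}\label{extension}
Let $\Lambda\in\R$ and let $su(N)$ carry a metric as in Lemma~\ref{span}.
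There is a metric Lie algebra $(su(N)\oplus\mathfrak a)\ltimes W$ with
$\Ric=\Lambda\ip{\,,\,}$ whose metric extends the given one. Here
$\mathfrak a$ and $W$ are abelian, $\mathfrak a$ acts faithfully on $W$,
and the three summands are orthogonal.
\end{lemma}

\begin{proof}
Let $A,B$ be indices on $\mathfrak b=su(N)\oplus\mathfrak a$, let $\rho$
be the action on $W$, and put $\Sigma_A=\frac12(\rho_A+\rho_A^\dagger)$.
We have $H\in\mathfrak a$, and (\ref{ricci}) gives
\begin{equation}\label{kk}
\Ric_{AB}=\Ric^{\mathfrak b}_{AB}-\tr(\Sigma_A\Sigma_B),\qquad
\Ric|_W=\tfrac12G^{AB}[\rho_A,\rho_B^\dagger]-\Sigma_H ,
\end{equation}
the second as an operator on $W$. The mixed components vanish, because
$w\mapsto-w$ is an isometric automorphism.

By Lemma~\ref{span}, $\Lambda G_{ab}-\Ric^{su(N)}_{ab}$ is a finite sum of
terms $2s(\rho_av,\rho_bv)$, with $L_Vv=\mu v$ and $\mu\ne0$. By splitting
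terms we may suppose that $s\ne0,1$. For each term we introduce a basis
element $t$ of $\mathfrak a$, orthogonal to the others, with
$\ip{t,t}=-1/\mu$. We also introduce a summand $V\oplus\R^2$ of $W$. On it
$su(N)$ acts through $V$, the element $t$ acts as the generator of
rotations of $\R^2$, and the other basis elements of $\mathfrak a$ act
trivially.

Let $b_0$ be the invariant form equal to $s$ times the Euclidean one on
$V$ and $1-s$ times the Euclidean one on $\R^2$. The vector $w=v+(1,0)$
satisfies
\[
b_0(w,w)=1,\qquad G^{AB}\rho_A\rho_B\,w=\mu w .
\]
Let $\Pi=w\,b_0(w,\cdot)$, and give the summand the metric
$b_0((1-2\Pi)\,\cdot\,,\cdot)$. Then
$\rho_A^\dagger=-(1-2\Pi)\rho_A(1-2\Pi)$. Since $\Pi\rho_A\Pi=0$, the
symmetric and skew parts of $\rho_A$ are
\[
\Sigma_A=\rho_A\Pi+\Pi\rho_A,\qquad \Gamma_A=(1-\Pi)\rho_A(1-\Pi).
\]
The operator $L=G^{AB}\rho_A\rho_B$ is $b_0$-symmetric and has $w$ as an
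eigenvector, so it commutes with $\Pi$. Therefore
\begin{gather*}
\tfrac12G^{AB}[\rho_A,\rho_B^\dagger]=G^{AB}[\Gamma_A,\Sigma_B]
=(1-\Pi)L\Pi-\Pi L(1-\Pi)=0,\\
-\tr(\Sigma_A\Sigma_B)=2b_0(\rho_Aw,\rho_Bw).
\end{gather*}
The summand thus adds $2s(\rho_av,\rho_bv)$ to $\Ric_{ab}$, adds $2(1-s)$
to $\Ric(t,t)$, and adds nothing else.

To adjust $\Ric(t,t)$ add a plane with metric $\diag(1,-1)$. Let only $t$
act on it, by the self-adjoint matrix
$\left(\begin{smallmatrix}a&a'\\-a'&-a\end{smallmatrix}\right)$. This
changes $\Ric(t,t)$ by the arbitrary amount $2(a'^2-a^2)$ and changes
nothing else. We now have $\Ric_{AB}=\Lambda G_{AB}$ and $\Ric|_W=0$.
Adding a line with trivial action, we may assume $W\ne0$.

If $\Lambda\ne0$, add one more element $t_0$ to $\mathfrak a$, acting as
the identity on $W$, with $\ip{t_0,t_0}=-\dim W/\Lambda$. All the other
$\rho_A$ are traceless, so no mixed terms arise and $H=-\Lambda t_0$. By
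(\ref{kk}), $\Ric(t_0,t_0)=-\dim W=\Lambda\ip{t_0,t_0}$ and
$\Ric|_W=\Lambda$.
\end{proof}

\begin{theorem}\label{einstein}
Let $(M,g)$ be as in the first part of Theorem~\ref{main} and let
$\Lambda\in\R$. There are Weyl algebras $\mathcal W_k$ and frame
geometries on $M_{3N_k}(\C)\otimes\mathcal W_k$ which satisfy
$\Ric_{ab}=\Lambda G_{ab}$ exactly, and in which (\ref{conv}) holds for
every tree contraction of the elements $\hat f\otimes1$. It holds also for
the Ricci tensor if and only if $\Ric^g=\Lambda g$.
\end{theorem}

\begin{proof}
Perturb the metrics of Theorem~\ref{main} into the dense set of
Lemma~\ref{span}, by so little that an estimate (\ref{rate}) persists.
Apply Lemma~\ref{extension}, and let $\mathcal W_k$ be the algebra of
polynomial differential operators on $W$. The Lie algebra
$gl(W)\ltimes W$ acts on half-densities on $W$ by anti-hermitian elements
of $\mathcal W_k$. We add this action to the defining representation of
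$su(3N_k)$. The tensor product algebra is simple with centre $\C$, and no
nonzero element of the Lie algebra becomes a scalar. So we have a frame
geometry, and it is Einstein.

On $M_{3N_k}(\C)\otimes1$ the ideal $\mathfrak a\oplus W$ acts trivially
and $su(3N_k)$ acts as before. By (S) and (\ref{expand}) the tree
contractions are unchanged. Finally
$\Ric(d\hat f_1,d\hat f_2)=\Lambda\ip{d\hat f_1,d\hat f_2}$, whose limit
is $\Lambda g^{-1}(df_1,df_2)$.
\end{proof}

Thus every orientable globally hyperbolic vacuum space-time is a limit of
exact noncommutative solutions, with convergence of the Riemann and Ricci
tensors. The theorem applies equally when $g$ is not Einstein. The extra
directions then survive in the trace which defines $\Ric$, and appear in
the limit as a source of energy and momentum.

\section{The signature of the frame}

The metrics (\ref{double}) have many more timelike directions than $g$.
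We now show that this cannot be avoided if the frame is to have a limit.

Consider matrix geometries on the algebras of a quantization
$f\mapsto\hat f$ of a connected manifold $M$, of any dimension. Let $g$
have index $\nu$. Suppose that $G_{ab}=\epsilon_a\delta_{ab}$, with
$\epsilon_a=-1$ for $a\le\nu$ and $\epsilon_a=1$ otherwise, so that all
extra directions are spacelike. Put $e_a=0$ when $a$ exceeds the size of
the frame. We say that the frame has a \emph{regular limit} if the
following conditions hold.
\begin{itemize}
\item There are real vector fields $X_a$, with
$\sum_a\|X_a\|^2_{C^j(K)}<\infty$ for all $j$ and all compact $K$, such
that for all $f$
\begin{equation}\label{regular}
\sum_a\|e_a\hat f-\widehat{X_af}\|^2
+\sum_{a,b}\|e_ae_b\hat f-\widehat{X_aX_bf}\|^2\to0 .
\end{equation}
\item For $c\le\nu$ the sum $\sum_{a,b}(F^c{}_{ab})^2$ stays bounded. This
condition is empty if $g$ is Riemannian.
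\end{itemize}

\begin{theorem}\label{rigid}
Suppose that the extra directions are spacelike, that the frame has a
regular limit, and that (\ref{conv}) holds for the tree contractions of
order at most four. Then $(M,g)$ is locally homogeneous.
\end{theorem}

\begin{proof}
Order 2 gives $g^{-1}=\sum\epsilon_aX_a\otimes X_a$. Give $\ell^2$ the
form $\sum\epsilon_as_a^2$. The sequences $(\epsilon_aX_af(x))_a$ form a
subspace $H_x$ isometric to $T_xM$. It has index $\nu$, so $H_x^\perp$ is
positive definite.

Fix real $f,h\in C_c^\infty(M)$ and write
$[\grad f,\grad h]=\sum_lp_l\grad q_l$, with finitely many real
$p_l,q_l\in C_c^\infty(M)$. Put $\xi=d\hat f$, $\eta=d\hat h$ and
\begin{align}
Z_c&=\xi^a(D\eta)_{ac}-(D\xi)_{ac}\eta^a-\sum_l(e_c\hat q_l)\hat p_l
\nonumber\\
&=\xi^ae_a\eta_c-(e_a\xi_c)\eta^a+\epsilon_cF^c{}_{ab}\xi^a\eta^b
-\sum_l(e_c\hat q_l)\hat p_l .\label{Z}
\end{align}
The classical counterpart of this form is zero. Expanding in tree
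contractions of order at most four, we find that in norm
\begin{equation}\label{null}
\sum_c\epsilon_cZ_c^*Z_c\to0,\qquad
\sum_c\epsilon_c(e_c\hat v)Z_c\to0\quad\mbox{for all }v\in C_c^\infty(M).
\end{equation}

Let $\psi=\psi_{k,x}$ and $\zeta_c=(\psi,Z_c\psi)$. By (Q1) and (Q2),
$(\hat v-v(x))\psi\to0$ for every $v$. By (\ref{regular}) and dominated
convergence,
\[
\sum_a\|(e_a\hat v-X_av(x))\psi\|^2\to0,
\]
and likewise for second derivatives. For $c\le\nu$, (\ref{Z}) and the
bound on $F^c{}_{ab}$ now show that $\zeta_c$ is bounded and that
$(Z_c-\zeta_c)\psi\to0$. The first relation in (\ref{null}) then implies
that $\sum_c\|Z_c\psi\|^2$ is bounded and that
$\limsup\sum_c\epsilon_c|\zeta_c|^2\le0$. The second implies that
$\sum_c\epsilon_cX_cv(x)\zeta_c\to0$. So any weak limit point of
$(\epsilon_c\zeta_c)_c$ lies in the complexification of $H_x^\perp$ and
has nonpositive square. Hence $\zeta\to0$ weakly.

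For any second point $y$ it follows that
\[
\sum_c\epsilon_c\,\zeta_c\,(\psi_{k,y},e_c\hat v\,\psi_{k,y})\to0 .
\]
We compute this limit again from (\ref{Z}), using
$F^c{}_{ab}e_c=[e_a,e_b]$ and (\ref{regular}). The result is the
$y$-component of the identity
\[
[V_f,V_h]=\sum_lp_l(x)V_{q_l},\qquad
V_f(x,y)=\sum_a\epsilon_aX_af(x)\,\big(X_a(x),X_a(y)\big),
\]
between vector fields on $M\times M$. The $x$-component holds by the
choice of $p_l$ and $q_l$. The $V_f$ therefore span an integrable
distribution.

This distribution is the graph of linear maps $Q(y,x):T_xM\to T_yM$. Under
the isometries above, $Q(y,x)$ is the orthogonal projection of $H_x$ to
$H_y$. Since $H_y^\perp$ is positive,
\[
g(Qv,Qv)\le g(v,v),\qquad Q(x,x)=1 .
\]
The diagonal is a leaf. The leaves through $(x_0,y)$, for $y$ near $x_0$,
are locally graphs of maps $\varphi_y$ depending smoothly on $y$, with
$\varphi_y(x_0)=y$ and $\varphi_{x_0}$ the identity. For each tangent
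vector $v$ the function $y\mapsto(\varphi_y^*g)(v,v)$ has a maximum at
$y=x_0$. The derivatives of $\varphi_y$ with respect to $y$ at $x_0$ are
therefore local Killing fields, and they span $T_{x_0}M$.
\end{proof}

\section{Conclusions}

Reality, exact metric compatibility and bilinearity of the curvature do
not by themselves restrict the classical gravitational field. The
obstructions of~\cite{Haw04,Haw07,BM14b} do not apply here because they
assume that the module of 1-forms is a deformation of the cotangent
bundle. Our module is much larger. The de~Rham forms are recovered from
the forms $\sum\hat f\,d\hat h$, modulo those whose scalar products with
all such forms tend to zero. Theorem~\ref{rigid} shows that, for regular
frames, size alone is not enough: the signature must change too.

The construction has limitations. It proves existence and does not select
a preferred geometry over a given space-time. The restriction to trees
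cannot be dropped, since scalar curvature invariants lie in the centre and
cannot tend to nonconstant functions. Other contractions with a closed
loop need not have their classical limit either. For instance the wave
operator of $\fg_k$ is $\gamma^{ij}\ad h_i\ad h_j$, whose limit is formed
with the Liouville volume rather than that of $g$. We have not shown that
the Weyl algebra in Theorem~\ref{einstein} can be omitted. Nor have we
decided whether all tree contractions can be made to converge on closed
four-manifolds or in higher dimensions, where the antisymmetric part in
Lemma~\ref{tensors} obstructs our argument. No quantum group covariance is
claimed.

The closest earlier work is that of Madore~\cite{Mad95}, who proposed to
induce the connection of a fuzzy manifold from the full matrix geometry,
as one does for a submanifold of Euclidean space. He used the Killing
metric, and considered compact limits of Euclidean signature. Arbitrary
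constant metrics on the three-dimensional calculus of the fuzzy sphere
were treated in~\cite{LTM}. Quantum space-times with free functions have
been built by adjoining central variables on which those functions
depend~\cite{Maj26b}; here the centre is trivial.

General metrics have been obtained from matrices by Steinacker~\cite{Ste},
by Arnlind, Hoppe and Huisken~\cite{AHH}, who also prove convergence of
discrete curvatures, and recently by Hattori, Seko and
Tsuchiya~\cite{HST}. Our first step, writing $g^{-1}$ through Hamiltonian
vector fields, is in the same spirit. As far as we know, the curvature in
those approaches is not the bilinear curvature of a linear connection at
finite $N$. The way in which O'Neill's term arises when a manifold is a
quotient of a large group of diffeomorphisms is analysed by Micheli,
Michor and Mumford~\cite{MMMu}.

Finally, it has been hoped that the consistency of the frame formalism
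would itself yield field equations for the limit metric~\cite{BGMZ}. By
Theorems~\ref{main} and~\ref{einstein}, no such equation follows from the
axioms and the convergence of tree contractions, even if the
noncommutative Einstein equations are imposed. A derivation of that kind
needs a further hypothesis, for example on the size or the signature of
the frame.

\end{document}
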